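\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\p}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ex}{ex}

\title{A Short Proof for the Planar Tur\'an Number of $\Theta_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta_6$ consist of the two graphs formed by a $6$-cycle and one of its chords. Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora proved that a planar graph on $n\geq 14$ vertices containing neither of them has at most $\frac{18}{7}n-\frac{48}{7}$ edges, and that this is attained for infinitely many $n$. We give a short, self-contained proof. The upper bound is the sum of two inequalities, both consequences of Euler's formula, and needs neither a classification of triangular-blocks nor a study of small graphs. The proof uses only the absence of a $6$-cycle with a short chord. It therefore also closes the additive gap that Guan, Gy\H{o}ri, Luong-Le, Wang and Yang left in the planar Tur\'an number of that graph.
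\end{abstract}

\section{Introduction}
Graphs are finite and simple unless stated otherwise. For $k\geq4$, the family $\Theta_k$ consists of the graphs formed by a $k$-cycle and one chord. The family $\Theta_6$ has two members. In $\Theta_6^1$ the chord joins opposite vertices of the cycle, and in $\Theta_6^2$ it joins vertices at distance two.

\begin{definition}
A graph is \textbf{$\F$-free} if none of its subgraphs is isomorphic to a member of the family $\F$. The \textbf{planar Tur\'an number} $\ex_\p(n,\F)$ is the largest size of an $\F$-free planar graph of order $n$. We omit the braces when $\F$ has one member.
\end{definition}

These numbers were introduced by Dowden~\cite{dowden}, who treated the $4$-cycle and the $5$-cycle. Lan, Shi and Song~\cite{lan} found sharp bounds for $\Theta_4$ and $\Theta_5$, and showed that $\ex_\p(n,\Theta_6)\leq\frac{18}{7}(n-2)$ for $n\geq6$. The best additive constant was found by Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora.

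\begin{theorem}[\cite{theta6}]\label{old}
If $n\geq14$, then $\ex_\p(n,\Theta_6)\leq\frac{18}{7}n-\frac{48}{7}$. Equality holds for infinitely many $n$.
\end{theorem}

Their proof uses the triangular-block method of~\cite{c6}. It estimates the contribution of eight types of blocks, according to how each is attached to the rest of the graph, and groups one exceptional type with its neighbours. A further analysis of small graphs then removes the assumptions on connectivity and minimum degree. Guan, Gy\H{o}ri, Luong-Le, Wang and Yang later applied triangular-blocks to each member of $\Theta_6$ separately. For $\Theta_6^2$ they obtained the following.

\begin{theorem}[\cite{guan}]\label{guan}
If $n\geq6$, then $\ex_\p(n,\Theta_6^2)\leq\frac{18}{7}n-\frac{36}{7}$. For infinitely many $n$ we have $\ex_\p(n,\Theta_6^2)\geq\frac{18}{7}n-\frac{48}{7}$.
\end{theorem}

We give a short proof of Theorem~\ref{old}. It also shows that the lower bound in Theorem~\ref{guan} is the correct one, which to our knowledge is new. The upper bound comes in two steps.

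\begin{theorem}\label{twoconn}
Let $G$ be a $2$-connected $\Theta_6^2$-free planar graph with $n\geq6$ vertices and minimum degree at least $3$. Then $e(G)\leq\frac{12}{5}(n-2)$ or $e(G)\leq\frac{18}{7}n-\frac{48}{7}$.
\end{theorem}

\begin{theorem}\label{main}
For every $n\geq1$,
\[
\ex_\p(n,\Theta_6)\leq\ex_\p(n,\Theta_6^2)\leq\max\left\{\frac94(n-1),\ \frac{18}{7}n-\frac{48}{7}\right\}.
\]
Moreover, both numbers are at most $\frac{18}{7}n-\frac{48}{7}$ whenever $n\geq14$.
\end{theorem}

The main idea is to keep track of a single configuration, a copy of $K_5^-$ made of five triangular faces. One inequality says that each copy allows a fixed number of edges beyond $\frac{12}{5}(n-2)$. A second says that the copies force many long faces. The number of copies cancels when the two are added. Theorem~\ref{main} then follows by a short induction, since its bound holds for all $n$.

The first inequality is a quantitative form of a result of Lan, Shi and Song~\cite{lan}, who obtained the bound $\frac{12}{5}(n-2)$ when $\Theta_6$ and $K_5^-$ are both forbidden. Our treatment of $4$-faces and $5$-faces builds on their observations. Chen, Gao, Lan, Xu and Zhao~\cite{chen} proved the same bound for $\{K_4,\Theta_6^2\}$. The shortening of faces in Lemma~\ref{core} is the ``refinement'' of~\cite{theta6}. None of these results is used in the proofs.

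We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G[X]$ for the subgraph induced by $X$. The graph $K_5^-$ is $K_5$ minus an edge, and the wheel $W_4$ is a $4$-cycle with a fifth vertex joined to all of it. The length of a face $F$ is $\ell(F)$, and a $k$-face is a face of length $k$. Two faces are \emph{adjacent} if they share an edge.

\section{Extremal Construction}
The building blocks below, and the way of joining them, are taken from~\cite{theta6}. We arrange them on an explicit grid, in place of the triangulations of Dowden~\cite{dowden} used there.

\begin{theorem}\label{sharp}
For each $s\geq2$ there is a $\Theta_6$-free planar graph with $n=21s^2-9$ vertices and $54s^2-30=\frac{18}{7}n-\frac{48}{7}$ edges.
\end{theorem}

\begin{proof}
Cut an equilateral triangle of side $s$ into $s^2$ unit triangles, and glue two copies of it along their boundaries. This gives a loopless multigraph $M$ on the sphere with $3s^2$ edges. Its three corners have degree $2$, and its other $s^2-1$ vertices have degree $6$. The only parallel edges are the three pairs that join the two neighbours of a corner. The edges of such a pair are not consecutive around either of their ends.

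We use two kinds of \emph{parts}, each with some \emph{tips} on its outer face.
\begin{itemize}
\item A \emph{snowflake} is a $6$-cycle $h_1\dots h_6$ together with, for each $i$ modulo $6$, a copy of $K_5^-$ drawn outside the cycle with outer triangle $h_ih_{i+1}t_i$. Its tips are $t_1,\dots,t_6$. It has $18$ other vertices and $54$ edges.
\item A \emph{wheel} is a copy of $W_4$ whose tips are two opposite vertices of the $4$-cycle. It has $3$ other vertices and $8$ edges.
\end{itemize}
Two tips of a part are at distance at least $2$ in it, and non-consecutive tips of a snowflake are at distance at least $3$.

Replace the corners of $M$ by wheels and its other vertices by snowflakes. Assign the tips of each part, in cyclic order, to the edges at the replaced vertex, and identify the two tips assigned to each edge. The resulting planar graph $G$ has $18(s^2-1)+9+3s^2=21s^2-9$ vertices and $54(s^2-1)+24=54s^2-30$ edges. It is an edge-disjoint union of the copies of $K_5^-$ and $W_4$ used above, which we call \emph{pieces}.

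Let $C$ be a cycle of length at most $5$ in $G$. If $C$ does not lie in one part, it splits into paths that each join two tips of a part. There are then exactly two such paths, and their common ends come from parallel edges of $M$. So both have length at least $3$, which is impossible. A cycle of a snowflake that is not contained in a piece visits all of $h_1,\dots,h_6$. Hence $C$ lies in one piece.

Each member of $\Theta_6$ is the union of two cycles of length at most $5$ with a common edge. A copy in $G$ would therefore lie in one piece, but a piece has only five vertices.
\end{proof}

\section{Notations and Preliminaries}
In this section and the next, $G$ satisfies the hypotheses of Theorem~\ref{twoconn} and is drawn on the sphere. Thus every face is bounded by a cycle. We use three observations.
\begin{enumerate}[label=(O\arabic*)]
\item If an edge $xy$ lies on a $5$-cycle, then every common neighbour of $x$ and $y$ lies on that cycle. This says that $G$ is $\Theta_6^2$-free.
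\item Two faces never share two consecutive edges, since no vertex has degree $2$.
\item Two chords of a face cannot have interlaced ends. Likewise, if a $4$-face $abcd$ has the chord $ac$, then no vertex off the face is adjacent to both $b$ and $d$. Both facts follow from planarity.
\end{enumerate}

\begin{definition}
An edge of a $3$-face is \textbf{exterior} if its other face has length at least $4$. A $3$-face is \textbf{inner} if it has no exterior edge, and is a \textbf{leaf} if it has exactly two. It is \textbf{light} if it has at least two exterior edges and is adjacent to no inner $3$-face.
\end{definition}

\begin{definition}
A \textbf{core} is a copy $K$ of $K_5^-$ in $G$ such that five of the six faces of $K$ are faces of $G$. We call these five the faces of the core. The triangle bounding the sixth face is its \textbf{rim}.
\end{definition}

The rest of $G$ lies in the sixth face, so only the rim vertices of a core can have neighbours outside it.

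\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!15] (0,0)--(3,3)--(0,3)--cycle;
\draw[thick] (0,0)--(3,0)--(3,3)--(0,3)--cycle;
\draw[thick] (0,0)--(3,3) (0,0)--(2.1,0.9)--(3,3) (2.1,0.9)--(3,0);
\foreach \x/\y in {0/0,3/0,3/3,0/3,2.1/0.9} \fill (\x,\y) circle (2.5pt);
\node[left] at (0,0) {$a$}; \node[right] at (3,0) {$b$};
\node[right] at (3,3) {$c$}; \node[left] at (0,3) {$d$};
\node[right] at (2.15,1) {$u$};
\node at (1.5,-0.7) {(a)};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.85]
\fill[black!15] (0,0)--(1.5,1.5)--(0,3)--cycle;
\draw[thick] (0,0)--(3,0)--(3,3)--(0,3)--cycle;
\draw[thick] (0,0)--(3,3) (3,0)--(0,3);
\foreach \x/\y in {0/0,3/0,3/3,0/3,1.5/1.5} \fill (\x,\y) circle (2.5pt);
\node[left] at (0,0) {$a$}; \node[right] at (3,0) {$b$};
\node[right] at (3,3) {$c$}; \node[left] at (0,3) {$d$};
\node[right] at (1.6,1.5) {$u$};
\node at (1.5,-0.7) {(b)};
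\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,0)--(4,0)--(2,3)--cycle;
\draw[thick] (0,0)--(2,1.7)--(4,0)--(2,0.75)--cycle;
\draw[thick] (2,3)--(2,0.75);
\foreach \x/\y in {0/0,4/0,2/3,2/1.7,2/0.75} \fill (\x,\y) circle (2.5pt);
\node[left] at (0,0) {$b$}; \node[right] at (4,0) {$u$};
\node[right] at (2.05,3) {$d$}; \node[right] at (1.95,1.9) {$a$};
\node[below] at (2,0.7) {$c$};
\node at (2,-0.7) {(c)};
\end{tikzpicture}
\caption{(a), (b): The two configurations in Lemma~\ref{four}. The face $F$ is the outer one, and the triangle $daw$ is shaded. (c): A core with rim $bdu$.}
\label{fig}
\end{figure}

\begin{lemma}\label{five}
At most one edge of a $5$-face lies on a $3$-face.
\end{lemma}

\begin{proof}
Let $v_1\dots v_5$ be a $5$-face with $v_1v_2$ on a $3$-face. By (O1) and (O2), the third vertex of that $3$-face is the opposite vertex $v_4$. So $v_4v_1$ and $v_4v_2$ are chords, and by (O3) there are no others. A $3$-face on another edge would give two chords at another vertex.
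\end{proof}

\begin{lemma}\label{four}
Let $F$ be a $4$-face with exactly $k\geq2$ edges on $3$-faces. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=2$, and both $3$-faces are light.
\item $k=2$, and $F$ is adjacent to a face of length at least $5$.
\item $k=3$, two of the $3$-faces are light, and $F$ is adjacent to a face of length at least $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=abcd$. By (O2), the third vertex of each of the $k$ faces is off $F$. Inserting one such vertex $u$ into $F$ gives a $5$-cycle through the other three edges of $F$. So by (O1) all $k$ faces have the third vertex $u$. If $k=4$, these faces and $F$ cover the sphere and $n=5$. Thus $k\leq3$.

Suppose first that $F$ has no chord. Let $abu$ be one of the $k$ faces, and suppose that $au$ lies on another $3$-face $auz$. By (O1), $z$ lies on the cycle $aubcd$. We have $z\neq b$ by (O2), and $z\neq c$ as $ac$ is not an edge, so $z=d$. Hence the $k$ faces are adjacent to no $3$-faces except each other, and none of them is inner. If $k=2$, this gives (i). If $k=3$, the first and the last of the three are light.

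It remains to find an adjacent face of length at least $5$ in two cases; see Figure~\ref{fig}(a),(b).
\begin{itemize}
\item $F$ has a chord, say $ac$. By (O3), $k=2$ and we may assume that the $3$-faces are $abu$ and $bcu$. Put $w=c$ and $w'=u$.
\item $k=3$, say with $3$-faces $abu$, $bcu$ and $cdu$. Put $w=u$ and $w'=c$.
\end{itemize}
Let $X=\{a,b,c,d,u\}$. In both cases the triangle $daw$ bounds a face of $G[X]$, which contains the face $F'\neq F$ of $G$ at the edge $da$. We know that $F'$ is not a $3$-face. Suppose that it is a $4$-face $dapq$. Then each of $p,q$ is either $w$ or a vertex outside $X$.

If $w\notin\{p,q\}$, the $5$-cycle $apqdw$ misses the common neighbour $b$ of $a$ and $w$, contrary to (O1). So $w\in\{p,q\}$, and we may assume that $w=p$, by (O2) in the first case and by symmetry in the second. Now the $5$-cycle $dww'ba$ misses the common neighbour $q$ of $d$ and $w$, again contrary to (O1). Therefore $\ell(F')\geq5$.
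\end{proof}

\begin{lemma}\label{inner}
Every inner $3$-face is adjacent to a leaf or is a face of a core.
\end{lemma}

\begin{proof}
Let $abc$ be inner, with adjacent faces $bca'$, $cab'$ and $abd$. The vertices $a',b',d$ are off $abc$ by (O2). They are not all distinct, as otherwise the $5$-cycle $aba'cb'$ and the vertex $d$ violate (O1). So we may assume that $a'=b'=u$. Then the only neighbours of $c$ are $a,b,u$, and $d\neq u$ since $G\neq K_4$.

If $abd$ is not a leaf, then one of $ad$ and $bd$, say $ad$, lies on another $3$-face $adz$. By (O1), $z$ lies on the $5$-cycle $adbcu$. We have $z\neq b$ by (O2), and $z\neq c$ as $cd$ is not an edge. Thus $z=u$, and the faces $abc$, $bcu$, $cau$, $abd$, $adu$ form a core, as in Figure~\ref{fig}(c).
\end{proof}

\begin{lemma}\label{core}
Let $F$ be a face that contains a rim edge of a core $K$ and is not a face of $K$. Then $\ell(F)\geq6$. More precisely, if there are exactly $j$ cores having two rim edges on $F$, then $\ell(F)\geq6+j$.
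\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{long}
\text{a cycle with an edge in a core and a vertex outside it has length at least $6$.}
\end{equation}
Such a cycle properly contains a path $P$ of length at least $2$ that meets the core only in its ends $x$ and $y$. These are rim vertices, so they are adjacent. Choose triangles $xyw$ and $xww'$ of the core with $w'\neq y$. If $P$ has length $2$, its middle vertex violates (O1), because every edge of $K_5^-$ lies on a $5$-cycle of $K_5^-$. If $P$ has length $3$, then $P$ and $xwy$ form a $5$-cycle through $xw$ that misses $w'$. If $P$ has length $4$, then $P$ and $xy$ form a $5$-cycle that misses $w$. These also violate (O1). So $P$ has length at least $5$, which proves~\eqref{long}.

The face $F$ meets $K$ only in the rim, and it is not bounded by the rim since $G\neq K$. So it has a vertex outside $K$, and $\ell(F)\geq6$ by~\eqref{long}. In particular all rim edges are exterior. Consequently a core is determined by any one of its faces, and distinct cores share no face.

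Now let $j\geq1$, and let $x_iz_iy_i$ for $1\leq i\leq j$ be the two-edge rim paths on $F$. They are edge-disjoint. Replacing each of them by the edge $x_iy_i$ gives a cycle of length $\ell(F)-j\geq\ell(F)/2\geq3$. This cycle contains $x_1y_1$ and avoids $z_1$, so it has a vertex outside the first core. By~\eqref{long}, $\ell(F)-j\geq6$.
\end{proof}

\section{Proof of Theorem \ref{twoconn}}
Write $e=e(G)$. Let $N$ be the number of cores, let $m$ be the number of faces of length at least $6$, and put
\[
r=\sum_{F:\ \ell(F)\geq6}\bigl(\ell(F)-6\bigr).
\]
Recall that $G$ has $e-n+2$ faces and that their lengths add up to $2e$.

\begin{claim}\label{first}
$5e\leq12n-24+3N-2r$.
\end{claim}

\begin{proof}
Give each face $F$ the charge $7\ell(F)-24$. Faces of length $3$, $4$ and $5$ get $-3$, $4$ and $11$, and the total is $14e-24(e-n+2)=24n-48-10e$. We move charge by three rules. Charge drawn across an edge is taken from the longer of the two faces at that edge.
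\begin{enumerate}[label=(R\arabic*)]
\item A $3$-face that is not inner draws $3$, in equal parts, across its exterior edges.
\item An inner $3$-face adjacent to a leaf picks one such leaf, and draws $3/2$ across each of the two exterior edges of that leaf.
\item A $4$-face draws $2$ across each edge that it shares with a face of length at least $5$.
\end{enumerate}
A leaf is adjacent to only one $3$-face. Hence at most $3$ crosses any edge, and at most $3/2$ crosses an edge of a light $3$-face. The final charges are as follows.
\begin{itemize}
\item A face of length $\ell\geq6$ keeps at least $7\ell-24-3\ell=4(\ell-6)$.
\item A $5$-face keeps at least $11-3-4\cdot2=0$, by Lemma~\ref{five}.
\item A $4$-face loses at most $3$ if it has at most one edge on a $3$-face, or satisfies Lemma~\ref{four}(i). Otherwise it satisfies (ii) or (iii), so it loses at most $6$ and gains at least $2$. Its final charge is therefore nonnegative.
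\item By Lemma~\ref{inner}, every $3$-face ends with $0$, except for inner faces of cores, which end with at least $-3$. Three of the five faces of a core contain a rim edge, which is exterior. So there are at most $2N$ exceptions.
\end{itemize}
Thus $24n-48-10e\geq4r-6N$.
\end{proof}

\begin{claim}\label{second}
If $N\geq1$, then $2e\leq6n-24-3N+r$.
\end{claim}

\begin{proof}
Form a simple bipartite graph on the $N$ cores and the $m$ faces of length at least $6$, by joining a core to each of these faces that contains an edge of its rim. This graph is planar, being a minor of the dual of $G$. By Lemma~\ref{core}, each core has degree $3$, unless two of its rim edges lie on the same long face. In that case it has degree $2$, and by the same lemma there are at most $r$ such cores. In particular $N+m\geq3$, so the edge bound for planar bipartite graphs gives
\[
3N-r\leq2(N+m)-4,\qquad\text{that is,}\qquad 2m\geq N+4-r.
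\]
On the other hand,
\[
3n-6-e=\sum_F\bigl(\ell(F)-3\bigr)\geq3m+r.
\]
Hence $6n-12-2e\geq6m+2r\geq3N+12-r$.
\end{proof}

If $N=0$, Claim~\ref{first} gives $e\leq\frac{12}{5}(n-2)$. If $N\geq1$, the sum of the two claims is
\[
7e\leq18n-48-r\leq18n-48.
\]
Theorem~\ref{twoconn} follows. \qed

\section{Proof of Theorem \ref{main}}
Every $\Theta_6$-free graph is $\Theta_6^2$-free, which gives the first inequality. Put
\[
\varphi(n)=\max\left\{\frac94(n-1),\ \frac{18}{7}n-\frac{48}{7}\right\}.
\]
We show by induction on $n$ that a $\Theta_6^2$-free planar graph $G$ on $n$ vertices has at most $\varphi(n)$ edges. For $n=1,\dots,5$, a planar graph has at most $0,1,3,6,9$ edges respectively, and these numbers are at most $\frac94(n-1)$.

Let $n\geq6$. The ratio
\[
\lambda=\frac{\varphi(n)}{n-1}=\max\left\{\frac94,\ \frac{18}{7}-\frac{30}{7(n-1)}\right\}
\]
is nondecreasing in $n$. So by induction $e(H)\leq\lambda(v(H)-1)$ for every subgraph $H$ of $G$ with $1\leq v(H)<n$.

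If $G$ has a vertex of degree at most $2$, deleting it gives $e(G)\leq\lambda(n-2)+2\leq\varphi(n)$. So assume that the minimum degree is at least $3$. If $G$ is not $2$-connected, it is the union of two smaller subgraphs $G_1$ and $G_2$ with exactly one common vertex. Then
\[
e(G)\leq\lambda(v(G_1)-1)+\lambda(v(G_2)-1)=\lambda(n-1)=\varphi(n).
\]
If $G$ is $2$-connected, Theorem~\ref{twoconn} gives $e(G)\leq\varphi(n)$, because $\frac{12}{5}(n-2)$ is at most $\frac94(n-1)$ for $n\leq17$ and at most $\frac{18}{7}n-\frac{48}{7}$ for $n\geq12$. This finishes the induction.

For $n\geq15$ we have $\varphi(n)=\frac{18}{7}n-\frac{48}{7}$. For $n=14$ we have $\varphi(14)=\frac{117}{4}$, so $e(G)\leq29<\frac{204}{7}=\frac{18}{7}\cdot14-\frac{48}{7}$. \qed

\section{Concluding Remarks}
Theorems~\ref{main} and~\ref{sharp} together prove Theorem~\ref{old}, and show that
\[
\ex_\p(n,\Theta_6)=\ex_\p(n,\Theta_6^2)=\frac{18}{7}n-\frac{48}{7}\qquad\text{for } n=21s^2-9,\ s\geq2.
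\]
The term $\frac94(n-1)$ in Theorem~\ref{main} is attained for $n=5,9,13$ by chains of copies of $K_5^-$ joined at cut vertices. As observed in~\cite{theta6}, the chain on $13$ vertices shows that the threshold $14$ cannot be lowered.

On the way to Theorem~\ref{old}, the bound is proved in~\cite{theta6} for $2$-connected $\Theta_6$-free planar graphs of minimum degree at least $3$ and order $n\geq6$. Theorem~\ref{twoconn} gives this auxiliary statement for $n\geq12$. Our induction does not need it for smaller orders, and we have not reproved those cases.

Equality in Theorem~\ref{old} requires $n\equiv5\pmod 7$. It would be interesting to know for which of these $n$ it occurs, and whether $\ex_\p(n,\Theta_6)=\ex_\p(n,\Theta_6^2)$ for all large $n$.

\begin{thebibliography}{9}
\bibitem{chen} J. Chen, K. Gao, Y. Lan, C. Xu and S. Zhao, The planar Tur\'an number of $\{K_4,\Theta_6^i\}$, arXiv:2606.13131 (2026).

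\bibitem{dowden} C. Dowden, Extremal $C_4$-free/$C_5$-free planar graphs, \emph{J. Graph Theory} 83 (2016), 213--230.

\bibitem{c6} D. Ghosh, E. Gy\H{o}ri, R. R. Martin, A. Paulos and C. Xiao, Planar Tur\'an number of the 6-cycle, \emph{SIAM J. Discrete Math.} 36 (2022), 2028--2050.

\bibitem{theta6} D. Ghosh, E. Gy\H{o}ri, A. Paulos, C. Xiao and O. Zamora, Planar Tur\'an number of the $\Theta_6$, \emph{Studia Sci. Math. Hungar.} 61 (2024), 89--115; arXiv:2006.00994.

\bibitem{guan} D. Guan, E. Gy\H{o}ri, D. Luong-Le, F. Wang and M. Yang, The planar Tur\'an number of $\Theta_6$-graphs, \emph{Discrete Math.} 349 (2026), 114709; arXiv:2406.19584.

\bibitem{lan} Y. Lan, Y. Shi and Z.-X. Song, Extremal Theta-free planar graphs, \emph{Discrete Math.} 342 (2019), 111610; arXiv:1711.01614.
\end{thebibliography}

\end{document}
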